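\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{{\rm Sym}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title[One-forms and curvature of vortex moduli spaces]
{On holomorphic one-forms and the curvature of vortex moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use Cauchy's theorem and the maximum principle to give a short proof of a
theorem of B\"okstedt and Rom\~ao: for $1\le k\le 2g-2$, the moduli space of
$k$ vortices on a closed Riemann surface of genus $g$ carries no K\"ahler
metric of nonnegative holomorphic bisectional curvature. The obstruction is a
single holomorphic one-form with a zero. Applied to coincident vortices, the
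same method removes the bound on $k$ and locates directions of negative Ricci
curvature.
\end{abstract}

\maketitle

\section{Introduction}

A gauged vortex on a closed, connected Riemann surface $\Sigma$ of genus $g$
consists of a unitary connection on a line bundle over $\Sigma$ and a
holomorphic section, whose pointwise norm prescribes the curvature of the
connection. Suppose that the bundle has degree $k\ge1$ and that the area of
$\Sigma$ is large enough. By work of Bradlow~\cite{Bra} and
Garc\'\i a-Prada~\cite{Gar}, taking the zeroes of the section then identifies
gauge equivalence classes of vortices with effective divisors
$x_1+\dots+x_k$. The moduli space is therefore the compact complex manifold
\[
\Sym^k(\Sigma):=\Sigma^k/\mathfrak{S}_k ,
\]
whose complex structure comes from that of $\Sigma$. The kinetic energy of the
fields endows it with a K\"ahler metric~\cite{Sam}. This metric is rarely
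known explicitly, so one looks for curvature properties shared by all K\"ahler
metrics on $\Sym^k(\Sigma)$.

To fix conventions, recall that each point of a K\"ahler manifold is the origin
of holomorphic normal coordinates $w^i$, in which the metric has the expansion
\begin{equation}\label{normal}
h_{i\bar j}=\delta_{ij}-\sum_{a,b}R_{i\bar j a\bar b}\,w^a\bar w^b+O(|w|^3),
\end{equation}
with $R$ the curvature tensor at that point. The holomorphic bisectional
curvature of Goldberg and Kobayashi~\cite{GolKob} is \emph{nonnegative} if
$R(\xi,\bar\xi,v,\bar v)\ge0$ at all points, for all tangent vectors $\xi,v$ of
type $(1,0)$. Our purpose is to give an elementary proof of the following
result of B\"okstedt and Rom\~ao~\cite[Theorem~1.1]{BokRom}:

\begin{theorem}\label{THMmain}
Let $g>1$ and $1\le k\le 2g-2$. Then $\Sym^k(\Sigma)$ carries no K\"ahler
metric of nonnegative holomorphic bisectional curvature.
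\end{theorem}

The proof in~\cite{BokRom} computes the homology of the universal cover of
$\Sym^k(\Sigma)$ and confronts it with Mok's classification theorem. A much
shorter proof, the simplest earlier one that we know of, is due to
Biswas~\cite{BisCurv}. He applies the ramification formula to
$\Sigma^k\to\Sym^k(\Sigma)$, restricts the resulting isomorphism of line
bundles to a curve along which one point moves, and finds that the
anticanonical bundle has degree $k-2g+1<0$ there. One concludes by passing from
bisectional to Ricci curvature, and from the Ricci form to the first Chern
class.

Our strategy is the following. A nonzero holomorphic one-form $\alpha$ on
$\Sigma$ has $2g-2$ zeroes. If the $k$ vortices are placed at $k$ of them, the
one-form $\alpha(x_1)+\dots+\alpha(x_k)$ on the moduli space vanishes. But
nonnegative curvature would force this form to have constant length, by the
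maximum principle. The argument dispenses with the canonical bundle of the
moduli space, the ramification formula and Chern classes. The one global fact
that it quotes about $\Sigma$ is the existence of $\alpha$ with its $2g-2$
zeroes, and each of its two steps is proved below in a few lines.

Both steps are classical. The first amounts to the usual description of the
differential of the Abel--Jacobi map~\cite[Chapter~IV]{ACGH}, and the second is
an easy case of a theorem of Bochner~\cite{Boc}. The closest antecedent of
their combination is an alternative argument sketched in the introduction
of~\cite{BokRom}, where a structure theorem of Fang~\cite{Fan} is invoked to
make $\Sym^k(\Sigma)$ fibre over the Jacobian. Our proof may be seen as the
elementary core of that sketch, with no need for the structure theorem or the
Jacobian. Nonvanishing of one-forms is also what lies behind the theorem of
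Demailly, Peternell and Schneider~\cite{DPS} that the Albanese map of a compact
K\"ahler manifold with nef tangent bundle is a submersion.

\begin{remark}
The bound on $k$ is known to be superfluous. Biswas~\cite{BisKah} treated
$k>2g-2$ using Chern classes of Picard bundles. Biswas and
Seshadri~\cite{BisSes} later excluded K\"ahler metrics of nonnegative Ricci
curvature for all $k$ (and on more general Quot schemes), using the structure
theory of manifolds with semipositive anticanonical bundle. For symmetric
products, our method also yields these two results; see
Theorem~\ref{THMricci}.
\end{remark}

The paper is organised as follows. In Section~\ref{secSym} we construct
one-forms on symmetric products and find their zeroes. In Section~\ref{secMax}
we apply the maximum principle and complete the proof of
Theorem~\ref{THMmain}. Section~\ref{secCo}, which is not needed for that proof,
treats arbitrary $k$ by looking at coincident vortices.

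\section{One-forms on symmetric products of a Riemann surface}\label{secSym}

We first recall the standard charts on $\Sym^k(\Sigma)$
(cf.~\cite[Chapter~2, \S2]{GriHar}). Surround the distinct points of a given
divisor by small coordinate discs, and let $z$ identify their union $V$ with a
union of discs in $\mathbb{C}$ having disjoint closures. A divisor
$D=x_1+\dots+x_k$ in $V$ is recorded by the monic polynomial
\[
P(z)=\prod_{i=1}^k(z-z_i),\qquad z_i:=z(x_i),
\]
whose $k$ lower coefficients are holomorphic coordinates on $\Sym^k(V)$. A
tangent vector at $D$ is thus a polynomial $\dot P$ of degree less than $k$.

We say that a holomorphic one-form \emph{vanishes on} $D$ if its order at each
point of $D$ is at least the multiplicity of that point in $D$.

\begin{lemma}\label{LEMforms}
Let $\beta$ be a holomorphic one-form on an open set $U\subset\Sigma$. The
one-form $\beta(x_1)+\dots+\beta(x_k)$, defined where the points $x_i\in U$ are
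distinct, extends to a holomorphic one-form $\beta^{(k)}$ on $\Sym^k(U)$. A
divisor $D$ is a zero of $\beta^{(k)}$ if and only if $\beta$ vanishes on $D$.
\end{lemma}

\begin{proof}
In a chart as above, with $\overline V\subset U$ and $\beta=b(z)\,\dd z$, set
\begin{equation}\label{cauchy}
\beta^{(k)}(\dot P):=-\frac{1}{2\pi{\rm i}}\oint_{\partial V}\frac{\dot P}{P}\,\beta .
\end{equation}
This is linear in $\dot P$ and holomorphic in $P$. Where the roots are
distinct we have $\dot P/P=-\sum_i\dot z_i/(z-z_i)$, so (\ref{cauchy}) equals
$\sum_i b(z_i)\dot z_i$, as required. Such configurations are dense, so the
extensions defined in different charts agree.

If $\beta$ vanishes on $D$, then $\beta/P$ has no poles, and (\ref{cauchy}) is
zero by Cauchy's theorem. Otherwise, $P$ has a root $c$ whose multiplicity
exceeds the order $r$ of $\beta$ at $c$. For $\dot P=P/(z-c)^{r+1}$ the
integrand then has exactly one pole, which is simple, so (\ref{cauchy}) is
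nonzero.
\end{proof}

\section{The maximum principle and holomorphic bisectional curvature}
\label{secMax}

The curvature hypothesis enters through Bochner's observation, which we prove
in the form that we need.

\begin{lemma}\label{LEMlength}
On a compact connected K\"ahler manifold of nonnegative holomorphic bisectional
curvature, every holomorphic one-form $\theta$ has constant length.
\end{lemma}

\begin{proof}
Write $\theta=\sum_i\theta_i\,\dd w^i$ in normal coordinates at an arbitrary
point. Inverting the matrix (\ref{normal}) gives
\[
|\theta|^2=\sum_i|\theta_i|^2
+\sum_{i,j,a,b}R_{i\bar j a\bar b}\,\bar\theta_i\,\theta_j\,w^a\bar w^b+O(|w|^3).
\]
Put $\xi^i:=\overline{\theta_i(0)}$. Since the $\theta_i$ are holomorphic, for
each $(1,0)$-vector $v$ we obtain at the origin
\[
\partial_v\partial_{\bar v}|\theta|^2
=\sum_i|\partial_v\theta_i|^2+R(\xi,\bar\xi,v,\bar v)\ \ge\ 0 .
\]
So $|\theta|^2$ is plurisubharmonic. It attains a maximum by compactness, and
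is therefore constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMmain}]
Take a nonzero holomorphic one-form $\alpha$ on $\Sigma$. It has $2g-2\ge k$
zeroes, counted with multiplicity, so it vanishes on some effective divisor of
degree $k$, but not on all of them. By Lemma~\ref{LEMforms}, the holomorphic
one-form $\alpha^{(k)}$ on $\Sym^k(\Sigma)$ has a zero without being
identically zero. Its length cannot be constant, and Lemma~\ref{LEMlength}
gives the theorem.
\end{proof}

\begin{remark}
The argument in~\cite{BokRom} is topological, so it would also apply to complex
structures on $\Sym^k(\Sigma)$ that are not induced from $\Sigma$. The real
version of our argument covers these as well, and indeed excludes all
Riemannian metrics of nonnegative Ricci curvature when $1\le k\le 2g-2$. By
Macdonald~\cite{Mac}, $\Sym^k(\Sigma)$ has first Betti number $2g$ and Euler
characteristic $(-1)^k\binom{2g-2}{k}\neq0$. Hence any metric admits a nonzero
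harmonic one-form, which has a zero by the Poincar\'e--Hopf theorem. But on a
closed manifold of nonnegative Ricci curvature, harmonic one-forms are
parallel~\cite{Boc}.
\end{remark}

\section{Coincident vortices}\label{secCo}

When $k>2g-2$, the form $\alpha^{(k)}$ has no zeroes. We can still exploit a
single zero of $\alpha$ by moving all the vortices through it together, along
the holomorphic curve
\[
\delta:\Sigma\longrightarrow\Sym^k(\Sigma),\qquad x\longmapsto kx .
\]
Manton and Nasir~\cite{ManNas} used this curve in their calculation of the
volume of the moduli space. The next statement could also be extracted from the
classical formulas for its homology class and for the first Chern class of
$\Sym^k(\Sigma)$ (see~\cite{Mac,ACGH}); we deduce it directly from
Lemma~\ref{LEMforms}.

\begin{theorem}\label{THMricci}
Let $g>1$ and $k\ge1$. Every K\"ahler metric on $\Sym^k(\Sigma)$ has negative
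Ricci curvature in some direction tangent to the curve $\delta$. In particular,
its holomorphic bisectional curvature is not nonnegative.
\end{theorem}

\begin{proof}
Let $\alpha$ be as before. On a disc $U\subset\Sigma$, write $\alpha=\dd f$ and
consider the holomorphic $k$-form
\[
\Omega:=\alpha^{(k)}\wedge(f\alpha)^{(k)}\wedge\dots\wedge(f^{k-1}\alpha)^{(k)}
\]
on $\Sym^k(U)$. Adding a constant to $f$ changes each factor by a linear
combination of the preceding ones, and so leaves $\Omega$ unchanged. Thus
$F(x):=|\Omega(kx)|^2$ is a well-defined smooth function on all of $\Sigma$.

We claim that $F$ and $\alpha$ have the same zeroes. Given $x$, normalise $f$
by $f(x)=0$. If $\alpha(x)=0$, then $f^{k-1}\alpha$ has order at least $k$ at
$x$, so the last factor of $\Omega$ vanishes at $kx$ by Lemma~\ref{LEMforms}.
If $\alpha(x)\ne0$, then $f^j\alpha$ has order exactly $j$ at $x$. No
nontrivial linear combination of $\alpha,\dots,f^{k-1}\alpha$ can then vanish
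on $kx$, so by the same lemma the factors of $\Omega$ are linearly independent
there. This proves the claim. As $g>1$, the form $\alpha$ has a zero, so $F$ is
not constant.

In local coordinates, $F=|c|^2e^u$, where $c$ is holomorphic and
$u:=-\log\det(h_{i\bar j})\circ\delta$. The Ricci tensor is
$-\partial_a\partial_{\bar b}\log\det(h_{i\bar j})$, so
$u_{z\bar z}={\rm Ric}(v,\bar v)$ for $v:=\delta_*\partial_z$. Therefore
\[
F_{z\bar z}=e^u\left(|c_z+c\,u_z|^2+|c|^2\,{\rm Ric}(v,\bar v)\right).
\]
A nonconstant function on $\Sigma$ cannot be subharmonic, so
${\rm Ric}(v,\bar v)<0$ at some point. The last assertion follows because
${\rm Ric}(v,\bar v)=\sum_iR(e_i,\bar e_i,v,\bar v)$ for any unitary basis
$e_1,\dots,e_k$.
\end{proof}

\end{document}
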